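\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large A short proof that STIT tessellations\\[2pt] have trivial tail $\sigma$-algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Mart\'inez and Nagel that a homogeneous
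STIT tessellation of $\RR^\ell$ has trivial tail $\sigma$-algebra, including
their uniform mixing estimate. The proof consists in resampling the
tessellation nested in one cell. It also improves their bound on the
$\beta$-mixing rate.
\end{abstract}

\noindent Keywords: Stochastic geometry; STIT tessellation; Tail
$\sigma$-algebra; Mixing; Coupling

\noindent AMS subject classification: 60D05, 60F20, 37A25

\section{Introduction}

Let $Y=(Y_t:t>0)$ be the process of STIT tessellations of $\RR^\ell$ introduced
by Nagel and Wei\ss{} \cite{nw}. Its cells are split repeatedly by random
hyperplanes, and each cut stops at the boundary of the cell it divides. At a
fixed time $t$ the law of $Y_t$ is translation invariant, and one may ask how
strongly $Y_t$ in a bounded region depends on $Y_t$ far away.

\medskip

Lachi\`eze-Rey \cite{lr} proved that $Y_t$ is mixing, and Deu\ss{} and Th\"ale
\cite{dt} gave another proof of this. Mart\'inez and Nagel \cite{mn14} obtained
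the stronger result that the tail $\sigma$-algebra is trivial. They deduced it
from an estimate that is uniform over all events inside one window and all
events outside a larger one. In \cite{mn16} they proved $\beta$-mixing, under an
additional hypothesis on the directions of the hyperplanes.

\medskip

Both \cite{mn14} and \cite{mn16} rest on the idea of \emph{encapsulation}: if an
early cell contains the small window and lies in the large one, then the later
evolution of that cell is independent of what happens outside. This is applied
at a stopping time in \cite[Lemma 7]{mn14} and at a deterministic time in
\cite[Lemma 4]{mn16}. Two further arguments are needed there. The probability
of encapsulation is estimated by means of hyperplanes separating the facets of
the two windows. The tessellations at two nearby times are compared by
controlling the jump rate of the process.

\medskip

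We keep the idea of encapsulation, but we need neither of these arguments. We
write $Y_t$ as $Y_s$, for a small fixed $s$, with independent copies of
$Y_{t-s}$ nested in its cells, and we replace the copy in the cell of the origin
by a new one. (Resampling one of several independent inputs is a standard
device, familiar from the Efron--Stein inequality.) With high probability the
discarded copy coincides with $Y_t$ in the small window, so the times $t$ and
$t-s$ require no separate comparison. The replacement is invisible far away
simply because a cell is bounded.

\medskip

Sections \ref{model} and \ref{space} contain the definitions and the standard
facts we use. The two theorems of \cite{mn14} are stated in Section
\ref{results}, in their full generality, and the proof is in Section
\ref{proof}. Finally, in Section \ref{comparison} we show that the same argument
sharpens the rate obtained in \cite{mn16}. No result of \cite{mn14} or
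\cite{mn16} is used in the proofs.

\section{The STIT model}\label{model}

\subsection{The construction}

A tessellation $T$ of $\RR^\ell$ is a locally finite covering by compact convex
polytopes, called cells, whose interiors are nonempty and pairwise disjoint. We
write $\partial T$ for the union of the cell boundaries and $\T$ for the set of
all tessellations. A \emph{window} is a compact convex polytope $W$ with
nonempty interior, and $T\wedge W$ is the tessellation of $W$ induced by $T$.

\medskip

For $K\subseteq\RR^\ell$ let $[K]$ be the set of hyperplanes meeting $K$.
Throughout, $\Lambda$ is a nonzero translation invariant measure on hyperplanes
such that $\Lambda([K])<\infty$ for compact $K$, and such that no line is
parallel to every hyperplane in its support.

\medskip

In a window $W$, the construction starts from the single cell $W$. Each cell
$C$, independently of the others, lives for an exponential time with parameter
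$\Lambda([C])$. It is then cut in two by a hyperplane with law
$\Lambda(\,\cdot\cap[C])/\Lambda([C])$. Nagel and Wei\ss{} \cite{nw} showed that
these constructions are consistent: for each $t>0$ there is a random element
$Y_t$ of $\T$ such that, for every window $W$, $Y_t\wedge W$ is distributed as
the state at time $t$ of the construction in $W$.

\medskip

For every nonempty compact convex polytope $K$ we have the well-known formula
\begin{equation}\label{void}
\PP(\partial Y_s\cap K=\emptyset)=e^{-s\Lambda([K])},\qquad s>0.
\end{equation}
Indeed, the interior of the window $K_n=K+[-1/n,1/n]^\ell$ is uncut at time $s$
with probability $e^{-s\Lambda([K_n])}$, and we let $n\to\infty$. In particular
$0\notin\partial Y_s$ a.s. We denote by $C_s$ the cell of $Y_s$ containing the
origin. Like every cell, it is bounded (see Remark \ref{rem} for a direct
check).

\subsection{Iteration and independent increments}

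Number the cells $C^1,C^2,\ldots$ of $T\in\T$ measurably, with $0\in C^1$. Given
tessellations $R^1,R^2,\ldots$, the \emph{iteration} $T\boxplus(R^1,R^2,\ldots)$
is obtained by subdividing each $C^m$ according to $R^m$. Its boundary is
\begin{equation}\label{boundary}
\partial\bigl(T\boxplus(R^1,R^2,\ldots)\bigr)
=\partial T\cup\bigcup_{m\ge1}\,(C^m\cap\partial R^m).
\end{equation}

Let $0<s<t$, and let $R^1,R^2,\ldots$ be independent copies of $Y_{t-s}$ that
are independent of $Y_s$. Then, by \cite[Lemma 2]{nw},
\begin{equation}\label{iterate}
Y_t\sim Y_s\boxplus(R^1,R^2,\ldots),
\end{equation}
where $\sim$ means equality in law. This is just the Markov property of the
construction. In any window, the lifetimes being memoryless, each cell $C$
present at time $s$ starts an independent construction in $C$. By consistency,
after a further time $t-s$ this construction has the law of $Y_{t-s}\wedge C$.

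\section{The space of tessellations and its tail $\sigma$-algebra}\label{space}

For $S\subseteq\RR^\ell$, let $\B(\T_S)$ be the $\sigma$-algebra on $\T$
generated by the sets
$$
\{T\in\T:\ \partial T\cap K=\emptyset\},\qquad K\subseteq S\ \text{ compact}.
$$
For $S=\RR^\ell$ this is the usual Borel $\sigma$-algebra $\B(\T)$, see
\cite{sw}. The sets that contain both or neither of two given tessellations
$T,T'$ form a $\sigma$-algebra. Hence
\begin{equation}\label{local}
\partial T\cap S=\partial T'\cap S\quad\Longrightarrow\quad
\mathbf 1_\D(T)=\mathbf 1_\D(T')\ \text{ for all }\D\in\B(\T_S).
\end{equation}

\begin{definition}[\cite{mn14}]
Let $W_n=[-n,n]^\ell$. The \emph{tail $\sigma$-algebra} is
$\B_{-\infty}(\T)=\bigcap_{n\ge1}\B(\T_{W_n^c})$.
\end{definition}

Every window lies in some $W_n$, so $\B_{-\infty}(\T)$ is also the intersection
of the $\B(\T_{W^c})$ over all windows $W$. The next lemma is the usual last
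step of Kolmogorov's zero--one law (compare \cite[Lemma 1]{mn14}).

\begin{lemma}\label{criterion}
Let $\bP$ be a probability measure on $\B(\T)$. Suppose that for every window
$W'$ and every $\varepsilon>0$ there is a window $W$ such that
$|\bP(\D\cap\E)-\bP(\D)\bP(\E)|<\varepsilon$ for all $\D\in\B(\T_{W'})$ and
$\E\in\B(\T_{W^c})$. Then $\bP(\E)\in\{0,1\}$ for all $\E\in\B_{-\infty}(\T)$.
\end{lemma}

\begin{proof}
A tail event $\E$ belongs to every $\B(\T_{W^c})$, so it is independent of every
set in the algebra $\bigcup_n\B(\T_{W_n})$. This algebra generates $\B(\T)$.
Hence $\E$ is independent of $\B(\T)$, and in particular of itself.
\end{proof}

\section{Main results}\label{results}

Let $Y$ be the STIT process driven by any measure $\Lambda$ as in Section
\ref{model}. The following statements are Theorems 1 and 2 of \cite{mn14}.

\begin{theorem}\label{mixing}
For every window $W'$, every $t>0$ and every $\varepsilon>0$ there is a window
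$W$ with $W'\subset\Int W$ such that, for all $\D\in\B(\T_{W'})$ and
$\E\in\B(\T_{W^c})$,
$$
|\PP(Y_t\in\D\cap\E)-\PP(Y_t\in\D)\,\PP(Y_t\in\E)|<\varepsilon .
$$
\end{theorem}

Applying Lemma \ref{criterion} to the law of $Y_t$, we obtain tail triviality.

\begin{theorem}\label{tail}
For every $t>0$ and every $\E\in\B_{-\infty}(\T)$, the probability
$\PP(Y_t\in\E)$ is $0$ or $1$.
\end{theorem}

\section{Proof of Theorem \ref{mixing}}\label{proof}

Enlarging $W'$ if necessary, we assume $0\in W'$. Let $0<s<t$ and let $W$ be a
window; both will be chosen at the end. Take independent copies
$R^0,R^1,R^2,\ldots$ of $Y_{t-s}$, independent of $Y_s$, and put
$$
Z=Y_s\boxplus(R^1,R^2,R^3,\ldots),\qquad
Z'=Y_s\boxplus(R^0,R^2,R^3,\ldots).
$$
Then $Z\sim Y_t$ by (\ref{iterate}), and $Z'$ is independent of $R^1$. Consider
the events
$$
A=\{\partial Y_s\cap W'=\emptyset\},\qquad B=\{C_s\subseteq W\}.
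$$
On $A$ the connected set $W'$ lies in $\Int C_s$, where $\partial Z$ coincides
with $\partial R^1$ by (\ref{boundary}). On $B$ the set $W^c$ lies outside
$C_s$, where $\partial Z$ coincides with $\partial Z'$, again by
(\ref{boundary}). So, for $f=\mathbf 1_\D$ and $g=\mathbf 1_\E$ with
$\D\in\B(\T_{W'})$ and $\E\in\B(\T_{W^c})$, relation (\ref{local}) gives
\begin{equation}\label{agree}
f(Z)=f(R^1)\ \text{ on }A,\qquad g(Z)=g(Z')\ \text{ on }B.
\end{equation}
Since $\Cov(f(R^1),g(Z'))=0$, we have
\begin{equation}\label{cov}
\Cov\bigl(f(Z),g(Z)\bigr)
=\Cov\bigl(f(Z)-f(R^1),\,g(Z)\bigr)+\Cov\bigl(f(R^1),\,g(Z)-g(Z')\bigr).
\end{equation}
Whenever $0\le V\le1$, we have $|\Cov(U,V)|=|\EE[U(V-\EE V)]|\le\EE|U|$. By
(\ref{agree}), the two terms on the right of (\ref{cov}) are therefore at most
$\PP(A^c)$ and $\PP(B^c)$ in absolute value. By (\ref{void}),
$\PP(A^c)\le s\Lambda([W'])$. Thus
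\begin{equation}\label{bound}
|\PP(Y_t\in\D\cap\E)-\PP(Y_t\in\D)\,\PP(Y_t\in\E)|
\le s\Lambda([W'])+\PP(C_s\not\subseteq W).
\end{equation}
Choose $s\in(0,t)$ with $s\Lambda([W'])<\varepsilon/2$. As $C_s$ is a.s.\
bounded, we can then choose $W=W_n$ with $n$ so large that $W'\subset\Int W$ and
$\PP(C_s\not\subseteq W)<\varepsilon/2$. Neither choice depends on $\D$ or $\E$,
and the theorem is proved. \hfill$\Box$

\section{Comparison with the known $\beta$-mixing rate}\label{comparison}

The proof of Theorems \ref{mixing} and \ref{tail} is now complete, and this
section records a by-product. Fix $t>0$, and let $W'=[-a,a]^\ell$ and
$W=[-b,b]^\ell$ with $0<a<b$. As in \cite{mn16}, put
$$
\beta(a,b)=\frac12\,\sup\,\sum_{i,j}
|\PP(Y_t\in\D_i\cap\E_j)-\PP(Y_t\in\D_i)\,\PP(Y_t\in\E_j)|,
$$
with the supremum over finite partitions of $\T$ into sets
$\D_i\in\B(\T_{W'})$ and into sets $\E_j\in\B(\T_{W^c})$. Theorem 4 of
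\cite{mn16} gives $\beta(a,b)=O(b^{-\eta})$ for each $\eta\in(0,1)$. It assumes
that, for each facet of $W'$, the hyperplanes separating it from the
corresponding facet of $W$ have positive measure. We can drop this hypothesis
and improve the rate.

\begin{proposition}\label{rate}
For every $\Lambda$ as in Section \ref{model} and all $t,a>0$, we have
$\beta(a,b)=O(b^{-1}\log b)$ as $b\to\infty$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{proof}. For $f_i=\mathbf 1_{\D_i}$ and
$g_j=\mathbf 1_{\E_j}$, identity (\ref{cov}) gives
\begin{align*}
|\Cov(f_i(Z),g_j(Z))|\le{}&
\EE\bigl[\,|f_i(Z)-f_i(R^1)|\cdot|g_j(Z)-\EE g_j(Z)|\,\bigr]\\
&+\EE\bigl[\,|f_i(R^1)-\EE f_i(R^1)|\cdot|g_j(Z)-g_j(Z')|\,\bigr].
\end{align*}
Each of the four factors, summed over its own index, is at most $2$. With
(\ref{agree}) we obtain
\begin{equation}\label{beta}
\beta(a,b)\le2\PP(A^c)+2\PP(B^c)\le4s\Lambda([W'])+2\PP(A\cap B^c).
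\end{equation}

By translation invariance, $\Lambda$ is the image of
$\gamma\,dr\otimes\theta(du)$ under the map
$(r,u)\mapsto\{x:\langle x,u\rangle=r\}$, where $\gamma>0$ and $\theta$ is an
even probability measure on the unit sphere \cite[Section 4.4]{sw}. So the
segment $I_y$ from $0$ to $y$ has
$\Lambda([I_y])=\gamma\int|\langle y,u\rangle|\,\theta(du)$. This function of
$y$ is continuous and positively homogeneous, and it is positive for $y\ne0$ by
the hypothesis on the support of $\Lambda$. Hence it is at least $\kappa|y|$ for
some $\kappa>0$, and (\ref{void}) yields
\begin{equation}\label{point}
\PP(y\in\Int C_s)=\PP(\partial Y_s\cap I_y=\emptyset)\le e^{-s\kappa|y|}.
\end{equation}

Let $b\ge2a$. On $A\cap B^c$ the convex set $C_s$ contains $W'$ and a point
$x\notin W$, so it contains the cube $\frac12(x+W')$. This cube has volume
$a^\ell$, and its points have norm at least $(b-a)/2\ge b/4$. By Markov's
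inequality, Fubini's theorem and (\ref{point}),
$$
\PP(A\cap B^c)\le a^{-\ell}\int_{|y|\ge b/4}e^{-s\kappa|y|}\,dy
\le c_\ell\,(as\kappa)^{-\ell}\,e^{-s\kappa b/8},
\qquad c_\ell=\int_{\RR^\ell}e^{-|y|/2}\,dy .
$$
Take $s=8(\ell+1)(\kappa b)^{-1}\log b$. For large $b$ we have $s<t$ and
$s\kappa\ge1/b$, so the last bound is at most $c_\ell\,a^{-\ell}b^{-1}$. The
result follows from (\ref{beta}).
\end{proof}

\begin{remark}\label{rem}
$(i)$ The boundedness of $C_s$, used at the end of Section \ref{proof}, is part
of the definition of the model, but it also follows at once from (\ref{void}).
Integrating (\ref{point}) shows that $C_s$ has finite mean volume, and a convex
set with interior points and finite volume is bounded.

\medskip

\noindent $(ii)$ For Poisson hyperplane tessellations the tail $\sigma$-algebra
is not trivial \cite[Section 6]{mn14}. The step that fails for them is the
second identity in (\ref{agree}). A hyperplane that cuts the cell of the origin
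continues beyond that cell, and so it can be seen outside every window.
\end{remark}

\end{document}
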